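\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Site Patterns Encode Tree-Child Networks]{Site Patterns Encode Tree-Child Networks under the General Markov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under the general Markov model of DNA substitution, the distribution of site patterns generically determines a phylogenetic tree and its transition matrices. Analogous results for phylogenetic networks have been confined to group-based models. In this paper, we show that, under the general Markov model, binary tree-child networks with an outgroup are generically identifiable up to the position of the root. There is no restriction on the level or on the lengths of cycles. In particular, the reticulation of a triangle is identifiable, which is false under the Jukes--Cantor model. The numerical parameters are identifiable too, apart from ambiguities that are known to be unavoidable. Moreover, the network and its parameters can be built from the marginal distributions on at most five leaves using a polynomial number of operations.
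\end{abstract}

\maketitle

\section{Introduction}

A statistical method can recover an evolutionary history from DNA sequences only if that history is determined by the distribution of the data. For phylogenetic trees, the fundamental result of this kind is due to Chang~\cite{cha96}. It concerns the general Markov model, in which every arc has its own unconstrained transition matrix, and so no assumption is made that base composition or substitution rates are the same in different lineages.

Hybridisation and lateral gene transfer call for phylogenetic networks, and here much less is known. Gross and Long~\cite{gro18} proved generic identifiability under the Jukes--Cantor model for networks with a single cycle of length at least four. They raised the questions of other substitution models and of the identifiability of the transition matrices. Gross et al.~\cite{gro21} extended their result to triangle-free level-$1$ networks under the Jukes--Cantor and the two Kimura models, and Brits et al.~\cite{bri26} recently removed the genericity assumption at level~$1$, up to redirecting triangles. Englander et al.~\cite{eng25} reached triangle-free, strongly tree-child level-$2$ networks under the Jukes--Cantor model. Triangles are a real obstruction for that model, as the reticulation of a triangle is not generically identifiable~\cite{cur26}. Networks of arbitrary level have been identified from gene tree quartets, provided their blobs are galled, tree-child, and free of short cycles~\cite{all25}. For a survey, see~\cite{sol26}.

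All of these substitution models are group-based, and so have at most three parameters on each arc and uniform base composition. For the general Markov model on a network, rank conditions~\cite{cas21, sul25} and several negative results~\cite{sul25} are known. However, as far as we are aware, identifiability is open even for networks with one reticulation. In this paper, we settle the problem for tree-child networks of every level. We next give the definitions needed to state the result.

Throughout the paper, $X$ is a finite set with $|X|\ge 2$.

\noindent{\bf Networks.} A {\em network $\cN$ on $X$} is an acyclic directed graph without parallel arcs such that
\begin{enumerate}[{\rm (i)}]
\item one element $o$ of $X$, the {\em root}, has in-degree zero and out-degree one;
\item every other element of $X$ has in-degree one and out-degree zero; and
\item each remaining vertex is either a {\em tree vertex}, with one parent and two children, or a {\em reticulation}, with two parents and one child.
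\end{enumerate}
All elements of $X$, including $o$, are called {\em leaves}. One may think of $o$ as an outgroup. Every vertex counts as an ancestor and a descendant of itself. A {\em tree arc} is an arc whose head is not a reticulation, and a {\em tree path} is a directed path of tree arcs. The tree arcs form vertex-disjoint rooted trees, the {\em components} of $\cN$. One of them, the {\em root component}, starts at $o$, and each of the others starts at a reticulation. A {\em triangle} consists of two adjacent tree vertices and a common child.

A network is {\em tree-child} if each vertex with a child has a child that is not a reticulation~\cite{car09}. In that case, every vertex starts a tree path ending at a leaf, the parents of a reticulation are tree vertices, and there are at most $|X|-2$ reticulations. If $x$ is a leaf in the root component, then reversing the path from $o$ to $x$ produces a tree-child network with root $x$. We call this {\em re-rooting}. Up to re-rooting, our tree-child networks are the binary strongly tree-child semi-directed networks of~\cite{all25, eng25}. They include every rooted binary tree-child network to which an outgroup has been attached.

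\noindent{\bf The general Markov model.} Let $\cN$ be a tree-child network with $r$ reticulations. Each vertex receives a random state in $\{0,1,2,3\}$. The state of the root has a positive distribution $\pi$, and each arc carries a positive stochastic $4\times 4$ matrix. A vertex with one parent obtains its state from that parent through the matrix of the arc joining them. A reticulation first chooses one of its two parents, with probabilities $\gamma$ and $1-\gamma$, where $0<\gamma<1$ depends on the reticulation. This is the usual displayed-tree model, written as in~\cite{sul25}.

The parameters on the three arcs at a reticulation cannot be separated from one another~\cite{sul25}, and so we sum out the states of the reticulations. Let $e$ be a tree arc with head $t$. If the tail of $e$ is not a reticulation, then it is the {\em source} of $t$, and the {\em table} $M_e$ is the matrix of $e$. If the tail is a reticulation, then its parents $u$ and $v$ are the {\em sources} of $t$, and the table $M_e$ is the $16\times 4$ matrix
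$$\Pr(t=c\mid u=i,\ v=j)=A(i,c)+B(j,c),$$
where $A$ and $B$ are positive matrices with row sums $\gamma$ and $1-\gamma$, respectively. Every such pair $(A,B)$ occurs. Let $\Theta(\cN)$ be the set of all choices $\theta$ of $\pi$ and the tables. There are $2|X|-3+r$ tree arcs, and a table has $12$ or $21$ degrees of freedom. Thus $\Theta(\cN)$ is an open subset of an affine space, and
\begin{equation}\label{dim}
\dim\Theta(\cN)=24|X|+21r-33.
\end{equation}
The {\em site-pattern distribution} $p(\theta)$ is the joint distribution of the states at the leaves. It is obtained by multiplying $\pi$ and the tables, and summing over the states of the tree vertices.

Two operations leave $p(\theta)$ unchanged. The first is permuting the states at a tree vertex. The second is re-rooting, with the tables on the reversed path given by Bayes' rule. We say that $(\cN,\theta)$ and $(\cN',\theta')$ are {\em equivalent} if they differ by these operations and an isomorphism fixing $X$. A statement holds for {\em generic} $\theta$ if it holds outside a proper algebraic subset of $\Theta(\cN)$. Such a subset has measure zero.

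In generic form, Chang's result~\cite{cha96} reads as follows.

\begin{theorem}\label{chang}
If $\cN$ has no reticulations and $\theta$ is generic, then, among such pairs, the marginals of $p(\theta)$ on at most three leaves determine $(\cN,\theta)$ up to equivalence.
\end{theorem}

The main result of this paper extends Theorem~\ref{chang} to all tree-child networks. In part~(ii), the input is exact, and an operation is an arithmetic operation, a comparison, a square root, or the diagonalisation of a $4\times 4$ matrix.

\begin{theorem}\label{main}
Let $\cN$ be a tree-child network on $X$, and let $\theta\in\Theta(\cN)$ be generic. Then
\begin{enumerate}[{\rm (i)}]
\item if $\cN'$ is a tree-child network on $X$, $\theta'\in\Theta(\cN')$ is generic, and $p(\theta)$ and $p(\theta')$ have the same marginals on all sets of at most five leaves, then $(\cN,\theta)$ and $(\cN',\theta')$ are equivalent;
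\item up to equivalence, $(\cN,\theta)$ can be reconstructed from these marginals in $O(|X|^8)$ operations; and
\item if $\cN'$ has no more reticulations than $\cN$, then {\rm (i)} holds for every $\theta'\in\Theta(\cN')$.
\end{enumerate}
\end{theorem}

Our approach resembles the proof by Semple and Toft~\cite{sem21} that trinets encode orchard networks. They alter a network one cherry or reticulation at a time without leaving the class, and they recognise each step from subnetworks on a few leaves. To decide where a reticulation arc starts, they compare subnetworks that overlap in all but one leaf. We work with marginal distributions in place of subnetworks. Comparing the marginals on small sets $S\cup\{z\}$ with the marginals on $S$ gives a linear system, and its solution tells us where the leaf $z$ is attached. One difference is that we traverse the sequence of subnetworks from the root downwards, since our test for a reticulation uses the parameters above it.

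The paper is organised as follows. Section~\ref{matrix} establishes three lemmas on sums of commuting families of matrices. The last of these is what allows triangles to be resolved. In Section~\ref{attach}, we show how to attach a leaf to a known subnetwork and how to recognise the root component. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{example} shows that two of its hypotheses are needed.

We end the introduction with two remarks. First, recovering a transition matrix by simultaneous diagonalisation is due to Chang~\cite{cha96}, and the use of commutation relations goes back to Strassen~\cite{str83} and, in phylogenetics, to Allman and Rhodes~\cite{all03}. Fitting a hybrid to two arcs of a known scaffold is familiar from the construction of admixture graphs~\cite{lip13}.

Second, we repeatedly use the following standard fact. If a matrix depends rationally on a point of an irreducible variety, then its generic rank is at least its rank at any one point where it is defined. Such a point, a {\em specialisation}, may be complex or have zero entries. Also, a property of the tables that holds for generic $A$ and $B$ holds for generic tables.

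\section{Matrix Lemmas}\label{matrix}

A {\em triple} is a list $Z=(Z_1,Z_2,Z_3)$ of complex $4\times 4$ matrices, with rows and columns indexed by $\{0,1,2,3\}$. We write $Z_{pq}\in\bC^3$ for the vector of their $(p,q)$ entries. A triple is {\em commuting} if its members commute, and {\em scalar} if they are multiples of $I$. Let $\cC$ be the set of simultaneously diagonalisable triples. It is the image of ${\rm GL}_4\times\bC^{12}$ under a rational map, and so its closure is irreducible. Put
$$\omega(Z)=\tr(Z_1[Z_2,Z_3]),$$
which is an alternating trilinear function of $Z_1$, $Z_2$, and $Z_3$.

For specialisations, we use $U=\diag(1,\ii,-1,-\ii)$ and the permutation matrix $V$ that sends the $p$-th unit vector to the $(p+1)$-th, modulo~$4$. Both are diagonalisable, $UV=\ii VU$, and the sixteen matrices $U^jV^l$ with $0\le j,l\le 3$ are linearly independent.

The first lemma lets us count the summands in a sum of members of $\cC$.

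\begin{lemma}\label{count}
Let $Z$ be the sum of $m\ge 1$ generic members of $\cC$. Then each of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $Z$ is commuting if and only if $m=1$, and $\omega(Z)=0$ if and only if $m\le 2$.
\item Let $F$ be a triple of diagonal matrices. Then $Z+F$ is commuting if and only if $m=1$ and $F$ is scalar.
\item If $m=2$ and $R=(I+Z_1)^{-1}$, then $\omega(RZ_1,RZ_2,RZ_3)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\le 2$, then each term in the expansion of $\omega(Z)$ involves two commuting matrices, and so vanishes. On the other hand, if $j\le\min\{m,3\}$, then $Z_1,\ldots,Z_j$ can be specialised to arbitrary diagonalisable matrices, and these are dense. This proves~(i).

For (ii), the matrices $[Z_1+F_1,Z_2+F_2]$ and $[Z_1,Z_2]$ have the same diagonal. If $m\ge 2$, this diagonal is generically non-zero. Suppose that $m=1$ and $Z+F$ is commuting. Then $[F_j,Z_l]+[Z_j,F_l]=0$ for all $j$ and $l$. The $(p,q)$ entries of these equations say that $F_{pp}-F_{qq}$ and $Z_{pq}$ are linearly dependent. The specialisation $(V,V^2,V^3)$ shows that $Z_{p,p+1}$ and $Z_{p+1,p}$ are generically independent. Hence $F_{pp}=F_{p+1,p+1}$ for all $p$, and $F$ is scalar. The converse is clear.

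For (iii), replace $Z_1$ with $\varepsilon Z_1$. Using $\omega(Z)=0$ and the cyclic invariance of the trace, the quantity in question becomes
$$-2\varepsilon^2\tr(Z_1^2[Z_2,Z_3])+O(\varepsilon^3).$$
If $Z=(U,U^{-1},0)+(V,0,V^{-1})$, then this trace is
$$\tr\big((UV+VU)(U^{-1}V^{-1}-V^{-1}U^{-1})\big)=8\ii\neq 0.$$
This completes the proof of the lemma.
\end{proof}

The four spaces in the next lemma will correspond to the four tree arcs that meet a triangle.

\begin{lemma}\label{spaces}
Let $(D,E)\in\cC^2$ be generic, and let $Z=D+E$. Let $W_1$, $W_2$, and $W_3$ consist, respectively, of the lists
$$(F,(FZ_j)_{j}),\qquad (F,(D_jF+FE_j)_{j}),\qquad (F,(Z_jF)_{j}),$$
where $F$ ranges over all $4\times 4$ matrices and $j=1,2,3$. Let $W_4$ consist of all lists of four matrices from the span of $I,Z_1,Z_2,Z_3$. Then each of $W_1+W_3$, $W_1+W_4$, $W_2+W_4$, and $W_3+W_4$ has dimension at least~$31$, and $W_1+W_2+W_3$ has dimension at least~$32$.
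\end{lemma}

\begin{proof}
Specialise to $D=(U,0,U^2)$ and $E=(0,V,V^2)$. Each of the four spaces then has dimension~$16$. An element of $W_1\cap W_3$ has a first entry $F$ that commutes with $U$ and $V$, and so $F$ is a multiple of $I$. For the other three pairs, $F$ and one of $FU$ and $UF$ lie in the span of $I$, $U$, $V$, and $U^2+V^2$. Comparing coefficients, $F$ is again a multiple of $I$. Thus all four sums have dimension~$31$.

Now suppose that the element of $W_2$ given by $F$ is the sum of the elements of $W_1$ and $W_3$ given by $F'$ and $F''$. Then $F=F'+F''$, $UF=F'U+UF''$, and $FV=F'V+VF''$. So $F'$ commutes with $U$, and $F''$ commutes with $V$. It follows that $F$ is a polynomial in $U$ plus a polynomial in $V$. Since $UV$ is not of this form, $W_2\not\subseteq W_1+W_3$.
\end{proof}

The last lemma of this section says that a generic sum of two members of $\cC$ can be taken apart in only one way.

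\begin{lemma}\label{split}
Let $(D,E)\in\cC^2$ be generic, and let $Z=D+E$. Then the triples $K$ satisfying
\begin{equation}\label{linear}
[K_j,Z_l]+[Z_j,K_l]=0\qquad(1\le j<l\le 3)
\end{equation}
are the linear combinations of $D-E$ and scalar triples. Furthermore, if $K$ is a non-scalar solution, then $\frac12(Z+\lambda K)$ is commuting for exactly two values of $\lambda$, and these give $D$ and $E$ up to scalar triples.
\end{lemma}

\begin{proof}
Expanding shows that $D-E$ satisfies~\eqref{linear}, as does every scalar triple. If $K=D-E$, then the commutators of $Z+\lambda K$ are $(1-\lambda^2)[Z_j,Z_l]$. Therefore, by Lemma~\ref{count}(i), the second assertion follows from the first. For the first, it suffices to find one $Z$ in the closure of $\cC+\cC$ for which, modulo scalar triples, the solution space of~\eqref{linear} has dimension one. This solution space is the radical of the quadratic form
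$$\psi(K)=\tr\big(Z_1[K_2,K_3]+Z_2[K_3,K_1]+Z_3[K_1,K_2]\big)=\sum_{p,q,r}\det(Z_{pq},K_{qr},K_{rp}).$$
We factor out the scalar triples by setting $K_{00}=0$.

We begin by choosing $Z$. If $D'$ and $E'$ are triples of diagonal matrices and $Y$ is any matrix, then
$$D'+[Y,E']=\lim_{t\to0}\Big((D'-t^{-1}E')+t^{-1}\exp(tY)E'\exp(-tY)\Big)$$
lies in the closure of $\cC+\cC$. Let the diagonal entries of $D'$ and $E'$ be
\begin{align*}
d_0&=0,& d_1&=(1,0,0),& d_2&=(0,1,0),& d_3&=(0,0,1),\\
e_0&=0,& e_1&=(0,1,0),& e_2&=(0,0,1),& e_3&=(-1,0,0),
\end{align*}
and let every entry of $Y$ be $-\varepsilon$. Writing $d_{pq}=d_p-d_q$ and $e_{pq}=e_p-e_q$, we obtain $Z_{pp}=d_p$ and $Z_{pq}=\varepsilon e_{pq}$ for $p\neq q$.

We next choose coordinates for $K$. For $p\neq q$, the vectors $d_{pq}$ and $e_{pq}$ are independent, and so there is a vector $n_{pq}=n_{qp}$ with $\det(d_{pq},e_{pq},n_{pq})=1$. Write $K_{pp}=h_p$ and
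\begin{align*}
K_{pq}&=x_{pq}d_{pq}+a_{pq}e_{pq}+b_{pq}n_{pq},\\
h_p-h_q&=\alpha_{pq}d_{pq}+\beta_{pq}e_{pq}+\nu_{pq}n_{pq}.
\end{align*}
Here $\alpha$ and $\nu$ are linear functions of $h$, with $\alpha_{qp}=\alpha_{pq}$ and $\nu_{qp}=-\nu_{pq}$. Separating the terms of $\psi$ according to which of $p$, $q$, and $r$ coincide gives
\begin{align*}
\psi&=\sum_{p<q}\det(d_{pq},K_{pq},K_{qp})+\varepsilon\sum_{p\neq q}\det(e_{pq},K_{qp},h_p-h_q)+\varepsilon Q\\
&=\sum_{p\neq q}(a_{pq}+\varepsilon\alpha_{pq})b_{qp}+\varepsilon\sum_{p\neq q}\nu_{pq}x_{qp}+\varepsilon Q,
\end{align*}
where $Q=Q(x,a,b)$ is the sum of $\det(e_{pq},K_{qr},K_{rp})$ over all distinct $p$, $q$, and $r$.

Let $\cH$ be the set of $h$ with $\nu(h)=0$. The equations $\nu_{p0}=0$ say that $h_p=\alpha_pd_p+\beta_pe_p$ for some numbers $\alpha_p$ and $\beta_p$. The remaining three equations then become
$$\alpha_1+\beta_1=\alpha_2+\beta_2=\alpha_3+\beta_3,\qquad \alpha_1-\beta_1=\alpha_3-\beta_3.$$
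So $\cH$ has basis $d$, $e$, and $h^*$, where $h^*_2=d_2-e_2$ and $h^*_1=h^*_3=0$. We have $\alpha(e)=0$ and $\alpha_{pq}(d)=1$ for all $p\neq q$. Also, $\alpha_{pq}(h^*)$ is $1$ if $\{p,q\}$ is $\{2,0\}$ or $\{2,3\}$, and is $0$ otherwise. Let $\cH'$ be a complement of $\cH$ in the $9$-dimensional space of all $h$. Then $\nu$ maps $\cH'$ isomorphically onto the $6$-dimensional space of antisymmetric arrays.

For $\varepsilon\neq0$, make the invertible substitution
$$h=\varepsilon^{-1}h'+h'',\qquad b=\varepsilon b',\qquad a=a'-\varepsilon\alpha(h),$$
where $h'\in\cH$ and $h''\in\cH'$. Then $\psi/\varepsilon$ is a polynomial in $\varepsilon$ whose value at $\varepsilon=0$ is
$$\psi_0=\sum_{p\neq q}a'_{pq}b'_{qp}+\sum_{p\neq q}\nu_{pq}(h'')x_{qp}+Q(x,a'-\alpha(h'),0).$$
It is enough to show that the radical of $\psi_0$ has dimension one. Consider a point of this radical. Differentiating with respect to $b'$ and $h''$ shows that $a'=0$ and that $x$ is symmetric. Hence $(x,h')$ lies in the radical of the restriction of $Q(x,-\alpha(h'),0)$ to symmetric $x$.

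For symmetric $x$ and $a$, we have $Q(x,a,0)=2(Q_{120}+Q_{230}+Q_{310}+Q_{123})$, where $Q_{pqr}$ is the sum of
$$x_{qr}x_{rp}\det(e_{pq},d_{qr},d_{rp})+x_{pq}(a_{qr}+a_{rp})\det(d_{pq},e_{qr},e_{rp})$$
over the three cyclic shifts of $(p,q,r)$. Write $a=-\alpha(h')=\frac12\tau\,\alpha(d)+(\sigma-\tau)\,\alpha(h^*)$. Evaluating the determinants, we get
\begin{align*}
Q_{120}&=x_{10}(x_{12}-x_{20})+\sigma(x_{12}-x_{10}),\\
Q_{230}&=x_{20}(x_{30}-x_{23})+\sigma(x_{20}-x_{23}),\\
Q_{310}&=x_{30}(x_{31}-x_{10})+\tau(x_{30}-x_{31}),\\
Q_{123}&=2x_{12}(x_{31}-x_{23})+2\sigma(x_{12}-x_{31}).
\end{align*}
Put $y=x_{12}$. Setting to zero the derivatives of the sum with respect to $x_{23}$, $x_{10}$, $\tau$, $x_{31}$, $x_{30}$, and $x_{20}$, in that order, gives
\begin{gather*}
x_{20}=-2y-\sigma,\qquad x_{30}=3y,\qquad x_{31}=3y,\\
\tau=5y-2\sigma,\qquad x_{10}=6y-3\sigma,\qquad x_{23}=4\sigma-3y.
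\end{gather*}
The derivatives with respect to $x_{12}$ and $\sigma$ are now $18y-8\sigma$ and $-8y-2\sigma$. Thus $y=\sigma=0$, and so $x=0$ and $h'$ is a multiple of $e$. Lastly, differentiating $\psi_0$ with respect to $a'$ and $x$ gives $b'=0$ and $h''=0$. Hence the radical of $\psi_0$ has dimension one, and the lemma follows.
\end{proof}

\section{Attachment and Root Lemmas}\label{attach}

Throughout this section, $\cN$ is a tree-child network on $X$ with root $o$, and $\theta\in\Theta(\cN)$. A subset $Y$ of $X$ is {\em closed} if it contains $o$ and at least one other leaf, and every ancestor of $Y$ starts a (possibly trivial) tree path ending in $Y$. Here an ancestor of $Y$ is an ancestor of some element of $Y$.

Let $Y$ be closed. Delete the vertices that are not ancestors of $Y$, and suppress the resulting vertices with one parent and one child. No parent of a surviving reticulation is suppressed, since it has a tree path to $Y$. So the result is a tree-child network $\cN|Y$, and each suppressed vertex lies on one of its tree arcs. Multiplying the tables along these arcs gives parameters $\theta|Y$, and $p(\theta|Y)$ is the marginal of $p(\theta)$ on $Y$.

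Let $e$ be a tree arc of $\cN|Y$, and let $F$ be a $4\times4$ matrix. Replacing $M_e$ with $M_eF$ in the formula for $p(\theta|Y)$ produces an array that need not be a distribution. Let $\Phi_e(F)$ be the list of its marginals on all sets $S\subseteq Y$ with $|S|\le 4$. The map $\Phi_e$ is linear, and we denote its image by $W_e$. Note that $\Phi_e(I)$ does not depend on $e$.

Now let $z\in X-Y$. An {\em attachment} of $z$ is an ancestor of $Y$ with a child that is an ancestor of $z$ but not of $Y$. Each attachment $u$ is a suppressed vertex, and so lies on a tree arc $e(u)$ of $\cN|Y$. Let $L_u$ be the transition matrix from $u$ to the head of $e(u)$. For $c\in\{1,2,3\}$, let $s_c$ be the list, over the same sets $S$, of the joint probabilities of the states on $S$ and the event $z=c$. Thus $s_c$ is read from marginals on at most five leaves.

\begin{lemma}\label{slices}
Suppose that $z$ has $m$ attachments. There are matrices $C_u$, one for each attachment, such that, given the states of the ancestors of $Y$, the probability that $z=c$ is $\sum_uC_u(i_u,c)$, where $i_u$ is the state of $u$. Furthermore, for generic $\theta$,
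$$s_c=\sum_u\Phi_{e(u)}(D^u_c),\qquad\text{where } D^u_c=L_u^{-1}\diag(C_u(\cdot,c))L_u,$$
and the points $(\theta|Y,(D^u)_u)$ are Zariski dense in $\Theta(\cN|Y)\times\cC^m$.
\end{lemma}

\begin{proof}
The conditional distribution of a vertex is a linear function of those of its sources. By induction, the first assertion holds with $C_u$ being the sum, over the paths from $u$ to $z$ that avoid all other ancestors of $Y$, of the product of the matrices $M_e$, $A$, or $B$ along the path. The table of $e(u)$ factors as $M'L_u$. Weighting the state of $u$ by $C_u(\cdot,c)$ changes it to $M'\diag(C_u(\cdot,c))L_u=M_{e(u)}D^u_c$, and this gives the formula for $s_c$.

The tables along a subdivided arc are rational functions of their product and the transition matrices from the subdividing vertices to its head. So $\theta|Y$ and the matrices $L_u$ vary independently. After scaling to make its rows sum to one, a generic invertible matrix is a possible value of $L_u$. Lastly, $C_u=F_uG_u$, where $F_u$ is the matrix on the first step of the paths from $u$, and $G_u$ involves none of the matrices $F_{u'}$. Specialising to a single path of identity matrices shows that $G_u$ is generically invertible. Since $F_u$ is constrained only by its row sums, columns $1$, $2$, and $3$ of $C_u$ vary freely, and independently for different $u$. This proves the last assertion.
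\end{proof}

We next determine how the spaces $W_e$ overlap. If $s$ is a tree vertex incident with the tree arc $e$, let $\cA_{e,s}$ be the algebra of diagonal matrices if $s$ is the head of $e$, and the algebra of matrices $M_e^{-1}\Delta M_e$ with $\Delta$ diagonal if $s$ is the tail of $e$.

\begin{lemma}\label{overlap}
Let $d$, $e$, and $f$ be distinct tree arcs of $\cN|Y$. For generic $\theta|Y$, each of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\Phi_e$ is injective.
\item $\Phi_e^{-1}(W_f)$ is $\cA_{e,s}$ if $e$ and $f$ meet at a tree vertex $s$, and otherwise consists of the multiples of $I$.
\item $W_d\not\subseteq W_e+W_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $\Phi_e(I)\in W_f$, and so $\dim(W_e+W_f)\le31$. If $e$ and $f$ meet at $s$, then weighting the state of $s$ can be carried out on either arc, and so $\cA_{e,s}\subseteq\Phi_e^{-1}(W_f)$. It therefore suffices to find specialisations with
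\begin{enumerate}[(a)]
\item $\dim W_e=16$, $\dim(W_e+W_f)\ge28$, and $\dim(W_d+W_e+W_f)\ge32$, and
\item $\dim(W_e+W_f)\ge31$ when $e$ and $f$ do not meet at a tree vertex.
\end{enumerate}
A different specialisation may be used for each bound.

A {\em switching} selects one source for each vertex that has two. Joining each vertex that has a source to its selected or only source gives a tree. Its edges correspond to the tree arcs of $\cN|Y$ and, by the tree-child property, its leaf set is $Y$. Call a vertex {\em active} if it has degree three in this tree. A tree vertex is active unless it has a reticulation child whose other parent is selected. Thus two tree vertices can be activated together unless they have a common child. Given a switching, we specialise $\pi$ to be uniform and every table to copy the state of the selected or only source.

Consider (a), and suppose that we have $j\le3$ arcs, each two of which have an active vertex between them. Then there is a set $S$ of at most four leaves on which the arcs induce $j$ distinct bipartitions with non-empty parts. The projection of $W_e$ to the marginal on $S$ is spanned by the $16$ site patterns that are constant on both parts for $e$. Only the four constant patterns are shared by different arcs, and so the sum of the $j$ spaces has dimension at least $12j+4$.

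Two arcs in different components always have an active vertex between them, namely a selected source. Two arcs in the same component can be separated by activating any vertex between them. If three arcs lie in one component and none is between the others, then a vertex incident with three tree arcs separates them all. If one is between the others, we activate a vertex on each side of it. This fails only if there is just one vertex on each side and these have a common child. Hence (a) holds, unless $d$, $e$, and $f$ are the three tree arcs incident with the tree vertices of a triangle.

Consider (b), and suppose that some switching has two active vertices between $e$ and $f$. Change one table between these vertices to a positive symmetric stochastic matrix $M$. Choose a leaf $y_1$ beyond $e$, leaves $y_2$ and $y_3$ branching off at the two active vertices in order, and a leaf $y_4$ beyond $f$. On these leaves, $\Phi_e(F)$ is supported on patterns in which $y_3$ and $y_4$ agree, and $\Phi_f(F')$ on patterns in which $y_1$ and $y_2$ agree. So $\Phi_e(F)=\Phi_f(F')$ forces $F$ and $F'$ to be diagonal, with $FM=MF'$. As $M$ has no zero entries, $F$ is a multiple of $I$, and (b) holds.

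We claim that such a switching exists unless $e$ and $f$ both meet a triangle. If $e$ and $f$ are in the same component, then there are at least two tree vertices between them. Two of these can be activated together, unless there are exactly two and they lie in a triangle. So assume that the components are different. By symmetry, we may assume that the component of $f$ starts at a reticulation $g$ that is not an ancestor of the head of $e$. The selected parent of $g$ is active and lies between $e$ and $f$. If the tail of $f$ is not $g$, we activate this tail too. Suppose that the tail of $f$ is $g$, and let $u$ and $v$ be the parents of $g$. If both are incident with $e$, we have a triangle. Otherwise, select one that is not, say $u$. If $u$ and $e$ are in different components, then the path from $u$ to $e$ leaves the component of $u$ along an edge whose upper end is a second active vertex. If they are in the same component, then this path contains another tree vertex. We can activate one such vertex unless $v$ is the only one, in which case $u$, $v$, and $g$ form a triangle that meets $e$ and $f$. This proves the claim.

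It remains to consider a triangle with arcs $(u,v)$, $(u,g)$, and $(v,g)$. Specialise as above, except for the matrix $M$ of $(u,v)$ and the table $A+B$ of the arc leaving $g$. Let $a$ and $z'$ be leaves at the ends of tree paths from $v$ and $g$, respectively. The part of the marginal on $\{o,a,z'\}$ with $z'=c$ is the matrix $\frac14(D_c+E_c)M$, where
$$D_c=\diag(A(\cdot,c)),\qquad E_c=M\diag(B(\cdot,c))M^{-1}.$$
Up to simultaneous conjugation, the pairs $(D,E)$ that arise are dense in $\cC^2$. Multiply each of the four parts on the right by $4M^{-1}$, and replace the part with $c=0$ by the sum of all four. The spaces of the arc entering $u$, the arc $(u,v)$, the tree arc leaving $v$, and the arc leaving $g$ then project to the spaces $W_1$, $W_2$, $W_3$, and $W_4$ of Lemma~\ref{spaces}. That lemma gives the remaining cases of (a) and (b).
\end{proof}

We can now attach a leaf.

\begin{lemma}\label{locate}
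Let $\theta$ be generic. Given $\cN|Y$, $\theta|Y$, and $s_1,s_2,s_3$, we can decide whether $z$ has one, two, or more than two attachments. In the first two cases, we can also compute the arcs $e(u)$, the matrices $L_u$ up to the order of their rows, and the function $\sum_uC_u(i_u,c)$.
\end{lemma}

\begin{proof}
Let $\cE$ be the set of arcs of $\cN|Y$ containing an attachment, and let $\cF$ be any set of one or two tree arcs. We first show that $s_1\in\sum_{e\in\cF}W_e$ if and only if $\cE\subseteq\cF$. One direction is immediate from Lemma~\ref{slices}. For the other, suppose that $u$ is an attachment with $e(u)\notin\cF$. Fix a generic $\theta|Y$. By Lemma~\ref{overlap}, there is a diagonalisable matrix $F$ such that $\Phi_{e(u)}(F)\notin\sum_{e\in\cF}W_e$. By Lemma~\ref{slices}, we may specialise $D^u_1$ to $F$ and all other triples to zero. So the containment fails generically. Hence we can either find $\cE$ or conclude that $|\cE|\ge3$. For $e\in\cE$, let $Z^e$ be the sum of the triples $D^u$ with $e(u)=e$.

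Suppose that $\cE=\{e\}$. Since $\Phi_e$ is injective, we can compute $Z^e$. Lemma~\ref{count}(i) tells us whether there are one, two, or more attachments. If there are two, then Lemma~\ref{split} gives their triples up to scalar triples.

Now suppose that $\cE=\{e,f\}$. Solving $s_c=\Phi_e(Z_c)+\Phi_f(Z'_c)$ gives a triple $Z$ that differs from $Z^e$ by a triple of matrices in $\cA=\Phi_e^{-1}(W_f)$. By Lemma~\ref{overlap}(ii), $\cA$ is conjugate to the diagonal matrices or consists of the multiples of $I$, and it depends only on $\theta|Y$. In particular, $\cA$ is commutative, and so the condition that $Z+F$ is commuting is a linear system in $F\in\cA^3$. By Lemmas~\ref{slices} and~\ref{count}(ii), this system is solvable precisely when $e$ contains just one attachment. In that case, $Z+F$ is $Z^e$ up to a scalar triple. The same applies to $f$.

Thus, if there are at most two attachments, we know each $D^u$ up to a scalar triple. The eigenvalues of $D^u_1$ are distinct, and the rows of $L_u$ are its left eigenvectors, scaled to sum to one. This gives $L_u$ up to the order of its rows. It also gives each column $C_u(\cdot,c)$, for $c\in\{1,2,3\}$, up to an additive constant. The sum of these constants over $u$ is fixed by the formula for $s_c$, as $\Phi_e(I)\neq0$. So $\sum_uC_u(i_u,c)$ is determined for $c\in\{1,2,3\}$, and therefore also for $c=0$.
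\end{proof}

The last lemma of this section recognises the root component. Let $p$ be an array indexed by the states of the leaves, and let $a$, $b$, and $z$ be distinct leaves. Let $T_c$ be the part of the marginal of $p$ on $\{a,b,z\}$ with $z=c$, viewed as a matrix with rows indexed by $a$ and columns by $b$. With $T=T_0+T_1+T_2+T_3$, define the homogeneous polynomial
$$\omega_{abz}(p)=\omega\big(\adj(T)T_1,\ \adj(T)T_2,\ \adj(T)T_3\big).$$
For a leaf $x$, let $p^x$ be obtained from $p$ by doubling each entry in which $x$ has state~$1$. Observe that $\omega_{abz}(p^x)$ depends only on the marginal of $p$ on $\{a,b,z,x\}$.

\begin{lemma}\label{root}
Let $\theta$ be generic, and let $p=p(\theta)$. A leaf $x$ is in the root component of $\cN$ if and only if $\omega_{abz}(p^x)=0$ for all distinct leaves $a$, $b$, and $z$ with $\omega_{abz}(p)=0$.
\end{lemma}

\begin{proof}
Suppose that $x$ is in the root component. After re-rooting at $x$, passing from $p$ to $p^x$ only changes the root distribution. So $p^x$ is a multiple of $p(\tilde\theta)$ for some $\tilde\theta\in\Theta(\cN)$. Since $\theta$ is generic, $\omega_{abz}(p)=0$ implies that $\omega_{abz}$ vanishes on all distributions of $\cN$. Hence $\omega_{abz}(p^x)=0$.

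Now suppose that $x$ is not in the root component. Let $g$ be a reticulation that is an ancestor of $x$ and has no other reticulation as an ancestor. Its parents $u$ and $v$ are in the root component, and we may assume that $u$ is not a descendant of $v$. Let $a$ and $z$ be leaves at the ends of tree paths from $v$ and $g$, respectively. The set $Y=\{o,a\}$ is closed, and $\cN|Y$ is a single arc. Furthermore, $z$ has exactly two attachments, namely $v$ and the last common vertex of the paths from $o$ to $u$ and to $a$. By Lemma~\ref{slices}, for the leaves $o$, $a$, and $z$, the matrices $Z_c=T^{-1}T_c$ form a sum of two members of $\cC$. So $\omega_{oaz}(p)=0$ by Lemma~\ref{count}(i).

Let $t$ be the child of $g$. Specialise the tables on the tree path from $t$ to $z$, and on a path from $t$ to $x$, so that they copy the state of $t$. Then $x$ and $z$ always have the same state. Since the table of $t$ and the root component remain generic, $Z$ is still a generic sum of two members of $\cC$. Passing to $p^x$ now doubles $T_1$ and replaces $T$ with $T(I+Z_1)$. By Lemma~\ref{count}(iii), $\omega_{oaz}(p^x)\neq0$ at this specialisation, and hence generically.
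\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We prove Theorem~\ref{main} by building $\cN$ one component at a time. Call a closed set $Y$ {\em complete} if it contains every leaf of each component that has an ancestor of $Y$. The ancestors of a complete set are exactly the vertices of these components. For a reticulation $g$, let $X_g$ be the set of leaves $x$ such that every directed path from $o$ to $x$ traverses $g$. Note that $X_g$ contains the leaves in the component of $g$.

\begin{lemma}\label{next}
Let $\cN$ be a tree-child network on $X$, and let $Y\neq X$ be complete. Then each of the following holds:
\begin{enumerate}[{\rm (i)}]
\item Some leaf in $X-Y$ has exactly two attachments.
\item If a leaf has exactly two attachments, then they are the parents of a reticulation $g$, and $X_g$ is the set of all leaves whose attachments are exactly these two vertices.
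\item For generic $\theta$, the leaves in the component of $g$ can be found from the marginals on at most four leaves of $X_g\cup\{o\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in X-Y$. As $Y$ is complete, some reticulation is an ancestor of $z$ but not of $Y$. Choose a highest one, say $g$. The parents of $g$ are ancestors of $Y$, since otherwise the reticulation starting the component of one of them would be a higher choice. So they are attachments of $z$. They are also the only attachments of each leaf in $X_g$, which proves (i). Conversely, if they are the only attachments of a leaf, then every path from $o$ to that leaf exits the ancestors of $Y$ through $g$. This proves (ii).

For (iii), consider the vertices below $g$ that can be reached from $o$ only through $g$. Each of them starts a tree path to $X_g$. Take the subgraph that they induce, suppress the vertices with one parent and one child, and replace $g$ with the root $o$. This gives a tree-child network $\cN_g$ on $X_g\cup\{o\}$, whose root component contains precisely $o$ and the leaves in the component of $g$.

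Let $t$ be the child of $g$. The marginal of $p(\theta)$ on $X_g\cup\{o\}$ is a site-pattern distribution of $\cN_g$, in which the table of $t$ is replaced by the conditional distribution of $t$ given $o$. If $A=\gamma M$ and $B=(1-\gamma)M$ at $t$, then this conditional distribution is $GM$, where $G$ depends only on $\gamma$ and the tables above $g$. Specialising to identity matrices shows that $G$ is generically invertible. As $M$ is arbitrary, the parameters of $\cN_g$ that arise are Zariski dense. Thus (iii) follows by applying Lemma~\ref{root} to $\cN_g$.
\end{proof}

\subsection{Algorithm}

The following algorithm, called {\sc Construct Tree-Child}, takes as input the marginals of $p(\theta)$ on at most five leaves. It maintains a closed set $Y$ together with $\cN|Y$ and $\theta|Y$.

\begin{enumerate}[1.]
\item Use Lemma~\ref{root} to find the set $R$ of leaves in the root component. Choose distinct $o,a\in R$, and set $Y=\{o,a\}$. Start with the single arc $(o,a)$, and read $\pi$ and the table of this arc from the marginal on $Y$.

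\item While there is a leaf $z\in R-Y$, do the following:
\begin{enumerate}[2.1]
\item Use Lemma~\ref{locate} to find the one or two attachments of $z$.
\item Subdivide $e(u)$ with a new vertex $u$ for each attachment. If there are two on the same arc, place the one with the smaller value of $|\det L_u|$ above the other. Factor the table of each subdivided arc using the matrices $L_u$.
\item Join $z$ to its attachment or, if there are two, to a new reticulation whose parents are the attachments. Give the arc into $z$ the table $\sum_uC_u(i_u,c)$, and add $z$ to $Y$.
\end{enumerate}

\item If $Y=X$, then return the current network and its parameters.

\item Else apply Lemma~\ref{locate} to every leaf in $X-Y$. Choose one with exactly two attachments, and find the set $X_g$ of all leaves with the same two attachments. Use Lemma~\ref{next}(iii) to find the leaves in the component of $g$. Reset $R$ to be this set, and go to Step~2.
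\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (i)} and {\rm (ii)}]
Re-rooting is a birational map between parameter spaces, and so we may assume that the leaf $o$ chosen in Step~1 is the root of $\cN$. There are only finitely many choices of $o$, $Y$, $z$, and $g$. Therefore, for generic $\theta$, the conclusions of Lemmas~\ref{locate}, \ref{root}, and~\ref{next} hold for all of them, and each $L_u$ is invertible.

A positive stochastic matrix has determinant of absolute value less than one. So $|\det L_u|$ strictly increases as $u$ moves down an arc of $\cN|Y$. It follows that Step~2.2 orders two attachments correctly. It also follows that an attachment is determined by $e(u)$ and $|\det L_u|$, which is how attachments are compared in Step~4.

We show by induction on $|Y|$ that $Y$ is closed and that the algorithm holds $\cN|Y$ and $\theta|Y$, up to permuting the states at tree vertices. This is true after Step~1. At each visit to Step~2, the set $R$ consists of the leaves of one component, and every leaf of a component above it is already in $Y$. If $Y$ meets $R$, then $z$ has one attachment, which lies in the component of $z$. If not, then $z$ has two attachments, the parents of the reticulation that starts this component. In both cases, $Y\cup\{z\}$ is closed, and Steps~2.2 and~2.3 produce its network.

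Consider the tables. One attachment $u$ on $e$ factors $M_e$ into $M_eL_u^{-1}$ and $L_u$. Two attachments, with $u$ above $v$, factor it into $M_eL_u^{-1}$, $L_uL_v^{-1}$, and $L_v$. The table of $z$ is correct by Lemma~\ref{slices}. Reordering the rows of $L_u$ only permutes the states at $u$. This completes the induction. When Step~2 ends, $Y$ is complete, and so Step~4 supplies a further component by Lemma~\ref{next}. Hence the algorithm returns a pair equivalent to $(\cN,\theta)$. Since its input consists only of the marginals on at most five leaves, (i) follows.

For the running time, let $n=|X|$. Each network $\cN|Y$ has $O(n)$ vertices. To compute $\Phi_e(F)$, we compute the joint arrays on sets of at most five vertices other than reticulations, starting from $S$ together with the head of $e$. The array on such a set is found by taking its last vertex in a fixed topological order and replacing it with each of its sources in turn. Because a table with two sources is a sum $A+B$, the sets never grow. Thus, for each $e$, there are $O(n^5)$ arrays, each requiring $O(1)$ operations, and all the maps $\Phi_e$ are found in $O(n^6)$ operations.

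An application of Lemma~\ref{locate} then solves $O(n^2)$ linear systems, each with $O(n^4)$ equations and a bounded number of unknowns. All its other computations have bounded size. So it takes $O(n^6)$ operations, and it is applied $O(n^2)$ times. Lemma~\ref{root} takes $O(n^4)$ operations and is applied $O(n)$ times. The total is $O(n^8)$, and this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (iii)}]
Let $\mu$ and $\mu'$ be the polynomial maps that send parameters of $\cN$ and $\cN'$, respectively, to their marginals on at most five leaves. By (i), $\mu$ is finite-to-one outside a proper algebraic subset, and so its image has dimension $\dim\Theta(\cN)$. Let $\Xi'$ be the proper algebraic subset of $\Theta(\cN')$ excluded in (i). By~\eqref{dim},
$$\dim\mu'(\Xi')<\dim\Theta(\cN')\le\dim\Theta(\cN).$$
Hence the parameters $\theta$ with $\mu(\theta)\in\mu'(\Xi')$ lie in a proper algebraic subset of $\Theta(\cN)$. There are only finitely many choices of $\cN'$. So, for generic $\theta$, every $\theta'$ with $\mu'(\theta')=\mu(\theta)$ lies outside $\Xi'$, and (i) applies. This completes the proof of Theorem~\ref{main}.
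\end{proof}

\section{An Example}\label{example}

In this section, we use three leaves to show that the identifiability of the parameters depends both on the number of states and on the tree-child condition. Let $\cN_1$ be the network on $\{o,a,b\}$ with arcs
$$(o,u),\ (u,v),\ (u,g),\ (v,g),\ (v,a),\ (g,b).$$
By~\eqref{dim}, $\cN_1$ has $60$ parameters, while the distributions on three leaves form a simplex of dimension~$63$. Theorem~\ref{main} says that, generically, these parameters are identifiable, as is the fact that $b$ is the hybrid. With three states instead of four, $\cN_1$ has $2+3\cdot6+10=30$ parameters and the simplex has dimension~$26$. So the parameters are then not identifiable.

Now return to four states, and obtain $\cN_2$ from $\cN_1$ by subdividing $(g,b)$ and $(v,a)$ with new vertices $w$ and $g'$, respectively, and adding the arc $(w,g')$. Both children of $v$ are reticulations, and so $\cN_2$ is not tree-child. However, it is an orchard network in the sense of~\cite{sem21}, as deleting $(w,g')$ and then $(v,g)$ cuts two reticulated cherries and leaves a tree. Furthermore, no reticulation is the child of another, and so its tables are defined as before. They have $81$ parameters including $\pi$, which exceeds~$63$. Thus Theorem~\ref{main} does not extend to orchard networks.

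We close with a remark on submodels. The parameters of a submodel, such as the general time-reversible model, form a set of measure zero in $\Theta(\cN)$, and so Theorem~\ref{main} does not apply to them directly. Indeed, by~\cite{cur26}, its conclusion fails for $\cN_1$ under the Jukes--Cantor model. It would be interesting to know which intermediate models suffice to identify the reticulation of a triangle.

\end{document}
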